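\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} \emph{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\title{Propagation of Chaos for First-Order Mean-Field Systems with Sub-Coulomb Interaction and for Sedimenting Spheres}
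\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first-order particle systems with i.i.d.\ initial positions and a kernel of singularity $|x|^{-\alpha}$. We prove convergence of all trajectories, stability in Wasserstein distances and lower bounds on the particle distances in three settings. For odd kernels, attractive or not, we reach the whole range $\alpha<d-1$ for bounded densities. For divergence-free kernels without symmetry we reach $\alpha<d/2$ for bounded densities of finite Fisher information, and we show that uniform convergence of the trajectories can fail for $\alpha>d/2$. Finally, we prove propagation of chaos for rigid spheres sedimenting in a Stokes fluid. This holds for every bounded density and all radii $R\ll N^{-2/3}$, which is exactly the regime in which i.i.d.\ spheres are disjoint with high probability. These results go beyond the threshold $\alpha<\min\{\frac{d-1}2,\frac{2d-3}3\}$ of H\"ofer and Schubert.
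\end{abstract}

\section{Introduction}

Let $N$ particles in $\R^d$, $d\ge2$, move according to
\begin{equation}\label{micro}
\dot X_i=\frac1N\sum_{j\ne i}K(X_i-X_j),\qquad X_i(0)=X_i^0 .
\end{equation}
Throughout, $K$ is locally Lipschitz away from the origin, $K(0)=0$, and
\begin{equation}\label{Ca}\tag{$C_\alpha$}
|K(x)|+|x||\nabla K(x)|\le C_K|x|^{-\alpha}\qquad\text{for some }0<\alpha<d-1 .
\end{equation}
The initial positions are i.i.d.\ with a bounded density $\rho^0$. Propagation of chaos means that the empirical measure $\rho_N(t)=\frac1N\sum_i\delta_{X_i(t)}$ converges in probability to the solution of
\begin{equation}\label{macro}
\partial_t\rho+\dv((K*\rho)\rho)=0,\qquad\rho(0)=\rho^0 .
\end{equation}

Dobrushin's Wasserstein stability estimate \cite{Dob} settles this for Lipschitz kernels. Hauray \cite{Hau} extended it to \eqref{Ca} for well-separated particles, see also \cite{CCH}. His condition admits i.i.d.\ data if $\alpha<\frac d2-1$. H\"ofer and Schubert \cite{HS25} raised this threshold to
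\begin{equation}\label{HSrange}
\alpha<\min\Big\{\frac{d-1}2,\frac{2d-3}3\Big\}
\end{equation}
for divergence-free kernels that are non-attractive, that is,
\begin{equation}\label{NA}\tag{NA}
(K(x)-K(-x))\cdot x\ge0 .
\end{equation}
They obtain stability in $\W_p$ for large $p$ and lower bounds on all particle distances, provided that $\rho^0$ is a Lipschitz image of the uniform measure on a cube.

Other methods reach stronger singularities. The modulated energy \cite{Ser,NRS} applies to kernels derived from repulsive Riesz-type potentials. Nguyen and Serfaty \cite{NS} treat almost odd kernels of either sign in the whole range $\alpha<d-1$ and beyond, but for smooth densities and well-prepared configurations, which excludes i.i.d.\ samples. For general kernels and i.i.d.\ data, the largest ranges we know of are those of Bresch, Duerinckx and Jabin \cite{BDJ}. They are $\alpha<\frac d2$ for divergence-free or even kernels, $\alpha<\frac d2+1$ for odd divergence-free kernels, and $\alpha<\frac d2-1$ for general odd kernels. Their duality method needs no bound on $\nabla K$. It requires a Lipschitz density of finite Fisher information and yields weak convergence of the marginals, without control of individual trajectories or distances.

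Such control matters for sedimentation. Spheres that settle in a Stokes fluid under gravity $g\in\R^3$ interact to leading order through the even kernel
\begin{equation}\label{Oseen}
K=\Phi g,\qquad\Phi(x)=\frac1{8\pi|x|}\Big(\Id+\frac{x\otimes x}{|x|^2}\Big),
\end{equation}
but only while they stay apart. The derivations of \eqref{macro} in \cite{Hof,Mec,HS21,HS23} assume well-prepared data. The case $d=3$, $\alpha=1$ is the excluded endpoint of \eqref{HSrange}, and \cite{HS25} names propagation of chaos for sedimentation as an open problem. The result of \cite{BDJ} covers point particles with a regular density.

In this paper we prove three results, each by its own mechanism. For odd kernels we show that the forces inside a cluster of boundedly many particles cannot displace any of them by more than $O(N^{-1/(1+\alpha)})$, however close they come. This gives the whole range $\alpha<d-1$. For divergence-free kernels with $\alpha<d/2$ we show that, outside an event of small probability, the joint law of the particles stays below a constant multiple of $\rho(t)^{\otimes N}$. For sedimentation we compare the few critical triples of spheres with a volume-preserving three-body problem.

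\subsection{Notation}

\begin{itemize}
\item We fix $T>0$ and a narrowly continuous weak solution $\rho$ of \eqref{macro} on $[0,T]$ with $\sup_t\|\rho(t)\|_\infty<\infty$. It exists for small $T$. If $\dv K=0$, it exists for all $T$ and $\|\rho(t)\|_\infty=\|\rho^0\|_\infty$; see \cite{Hau,CCH}.
\item The field $u=K*\rho$ is bounded and $L:=\sup_t\|\nabla u(t)\|_\infty<\infty$. Let $\dot Y_i=u(t,Y_i)$, $Y_i(0)=X_i^0$. The $Y_i(t)$ are i.i.d.\ with law $\rho(t)$. Their empirical measure is $\bar\rho_N(t)$, and $\rho_N^0=\rho_N(0)$.
\item We write $d_{ij}=|X_i-X_j|$ and $\dmin=\min_{i\ne j}d_{ij}$. The $p$-Wasserstein distance is $\W_p$.
\item For $x\in(\R^d)^N$ let $|x|_p=(\frac1N\sum_i|x_i|^p)^{1/p}$ and $|x|_\infty=\max_i|x_i|$. We set
\[
\Delta_p=\sup_t|X(t)-Y(t)|_p,
\]
where $t$ runs over the times in $[0,T]$ at which the solution exists.
\item An event holds with high probability (w.h.p.) if its probability tends to $1$ as $N\to\infty$. We write $Z_N=O_\P(a_N)$ if $Z_N/a_N$ is tight, and $a_N\ll b_N$ if $a_N/b_N\to0$.
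\item Constants $C$ depend only on $d,\alpha,C_K$ and $\sup_t\|\rho(t)\|_\infty$. Constants $C_T$ and $c>0$ may also depend on $T$ and $\rho^0$. We always take $N$ large.
\end{itemize}

\subsection{Statement of the main results}

The Wasserstein estimate that we aim for is
\begin{equation}\label{W}\tag{$W_p$}
\text{w.h.p.,}\qquad \W_p(\rho_N(t),\rho(t))\le2e^{Lt}\,\W_p(\rho^0_N,\rho^0)\quad\text{for all }t\in[0,T].
\end{equation}
The first result has no condition on the sign or the divergence of the kernel.

\begin{thm}\label{th:odd}
Let $K$ be odd, $0<\alpha<d-1$ and $r=N^{-1/(1+\alpha)}$. Then
\begin{equation}\label{rate.odd}
\Delta_\infty=O_\P\big(N^{-1/2}+\min\{r,N^{2\alpha/d-1}\}\big),
\end{equation}
\eqref{W} holds for all $p\in[1,\infty]$, and w.h.p.
\begin{equation}\label{dist.odd}
d_{ij}(t)\ge e^{-Ct}d_{ij}(0)-C_Tr\qquad\text{for all $i\ne j$ and $t\le T$}.
\end{equation}
These bounds hold simultaneously for all locally absolutely continuous solutions, as long as they exist. They are uniform under replacing $K$ in \eqref{micro} by any odd Borel kernel $K_N$ with $|K_N|\le C_K|x|^{-\alpha}$ and $K_N=K$ outside $B_r(0)$. If $\dv K=0$, then w.h.p.\ the solution of \eqref{micro} exists on $[0,T]$ without collisions.
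\end{thm}

If $K$ is not odd, a close pair of particles can propel itself. The closest pair has distance of order $N^{-2/d}$ and hence speed up to $N^{2\alpha/d-1}$. This determines both the rate and the range in the next theorem.

\begin{thm}\label{th:gen}
Let $\dv K=0$ and assume one of the following.
\begin{enumerate}[(a)]
\item $\alpha<d/2$ and $\sqrt{\rho^0}\in H^1(\R^d)$.
\item \eqref{HSrange} and \eqref{NA} hold.
\end{enumerate}
Then w.h.p.\ the solution of \eqref{micro} exists on $[0,T]$ without collisions, and for all $p\in[1,\infty]$
\begin{equation}\label{rate.gen}
\Delta_p=O_\P\big(N^{-1/2}+N^{2\alpha/d-1-1/p}\big).
\end{equation}
Estimate \eqref{W} holds if $2\alpha<d-1+d/p$, in particular for all $p\le d$. It holds for all $p$ if $2\alpha\le d-1$. Under \eqref{NA}, w.h.p.\ $\dmin(t)\ge\frac12e^{-Ct}\dmin(0)$ on $[0,T]$. In case (b), w.h.p.\ $d_{ij}(t)\ge e^{-Ct}d_{ij}(0)$ on $[0,T]$ for all $i\ne j$.
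\end{thm}

\begin{prop}\label{pr:sharp}
Let $\frac d4<\alpha<d-1$, $\alpha\ne\frac d2$, and $\sqrt{\rho^0}\in H^1(\R^d)$. For a unit vector $e$ consider the even, divergence-free kernel
\[
K(x)=|x|^{-\alpha}\Big((d-1-\alpha)e+\alpha\frac{(e\cdot x)x}{|x|^2}\Big).
\]
Then for large $N$, with probability at least $\frac12$, we have $\Delta_p\ge cN^{-1/p}\min\{1,N^{2\alpha/d-1}\}$ for all $p\in[1,\infty]$. In particular, $\Delta_\infty$ does not tend to $0$ in probability if $\alpha>d/2$.
\end{prop}

We turn to inertialess rigid spheres $B_i=B_R(X_i)\subset\R^3$. Let $\cH$ be the space of divergence-free fields in $\dot H^1(\R^3)$, with $(v,\varphi)=\int\nabla v:\nabla\varphi$. Let $\cH_i$ be the subspace of fields that are a rigid motion in $B_i$. The Stokes flow around the spheres, each subject to the force $g/N$ and no torque, is the unique $v\in\bigcap_i\cH_i$ with
\[
(v,\varphi)=\frac1N\sum_ig\cdot\varphi(X_i)\qquad\text{for all }\varphi\in\bigcap_i\cH_i .
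\]
In the frame that falls with an isolated sphere, the centres move by
\begin{equation}\label{spheres}
\dot X_i=v(X_i)-\frac g{6\pi NR},\qquad X_i(0)=X_i^0 .
\end{equation}
This ODE is locally well posed while the closed balls are disjoint. For $R=0$ we read it as \eqref{micro} with the kernel \eqref{Oseen}.

\begin{thm}\label{th:sed}
Let $d=3$, $K=\Phi g$, and let $\rho^0$ be any bounded probability density. Let $0\le R=R_N\ll N^{-2/3}$. Then w.h.p.\ the solution of \eqref{spheres} exists on $[0,T]$ and satisfies there
\begin{equation}\label{dist.sed}
\dmin(t)\ge e^{-Ct}\dmin(0),\qquad\max_{i\ne j}\Big|\log\frac{d_{ij}(t)}{d_{ij}(0)}\Big|\le Ct(\log N)^{2/3}.
\end{equation}
For all $p\in[1,\infty]$ we have $\Delta_p=O_\P(N^{-1/2}+N^{-1/3-1/p})$ and \eqref{W}.
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item Attractive kernels can produce collisions. Continuous kernels $K_N$ give global solutions, and the bounds of Theorem~\ref{th:odd} pass to every limit obtained by removing the regularisation at fixed $N$. The term $r$ in \eqref{rate.odd} is attained, see Remark~\ref{rem:riesz}.
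\item Case (b) of Theorem~\ref{th:gen} contains the propagation of chaos theorem of \cite{HS25}, frees it from the restrictions on $p$ and $\rho^0$, and adds the rate \eqref{rate.gen}. The distance estimate in this case follows the argument of \cite{HS25}.
\item By Lemma~\ref{lem:iid}(i), the spheres are initially disjoint w.h.p.\ if and only if $R\ll N^{-2/3}$. Thus Theorem~\ref{th:sed} covers all radii for which i.i.d.\ centres are admissible w.h.p.
\item Even kernels satisfy \eqref{NA}. By Proposition~\ref{pr:sharp}, uniform convergence of the trajectories in the whole range $\alpha<d-1$ is therefore false for $d\ge3$ in the class of kernels of \cite{HS25}. We do not decide whether $\rho_N(t)$ still converges weakly for kernels that are not odd and $\frac d2\le\alpha<d-1$. Nor do we know whether the Fisher information is needed in Theorem~\ref{th:gen}(a).
\end{enumerate}
\end{rem}

Section~\ref{sec:pre} collects common estimates. Theorem~\ref{th:odd} is proved in Section~\ref{sec:odd}, Theorem~\ref{th:gen} and Proposition~\ref{pr:sharp} in Section~\ref{sec:gen}, and Theorem~\ref{th:sed} in Section~\ref{sec:sed}.

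\section{Preliminary estimates}\label{sec:pre}

Besides $r=N^{-1/(1+\alpha)}$ we use the scales
\[
\ell=N^{-1/d-\eps},\qquad\ell_1=N^{-1/d-\eps/2},\qquad\lambda=N^{-1/d+\eps}.
\]
Since $0<\alpha<d-1$, we can fix $\eps=\eps(d,\alpha)\in(0,\frac1{100})$ so small that
\[
\lambda^d\ell^{-\alpha-1}\le1,\qquad r+N^{-2/d}\ll\ell,\qquad N^{-1+\alpha/d+d\eps}\ll\min\{r,N^{2\alpha/d-1}\},
\]
and also $N^{-1+\alpha/d+d\eps}\le N^{-1/2}$ if $\alpha<d/2$. Let $\chi\in C_c^\infty(B_2(0);[0,1])$ be even and equal to $1$ on $B_1(0)$, and put $K^\ell=(1-\chi(\cdot/\ell))K$. Distinguishing $|y|\le2|x|$ and $|y|>2|x|$, we get from \eqref{Ca}
\begin{equation}\label{Kdiff}
|K(x)-K(y)|\le C\frac{|x-y|}{|x|^\alpha|y|}\qquad\text{for }0<|x|\le|y|.
\end{equation}

\subsection{Estimates for independent points}

In this subsection $x_1,\dots,x_N$ are i.i.d.\ with a density $\sigma\le\sup_t\|\rho(t)\|_\infty$. Their empirical measure is $\sigma_N$, and $d_{ij}=|x_i-x_j|$. A \emph{cluster} is a connected component of the graph with edges $\{d_{ij}\le\ell_1\}$.

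\begin{lem}\label{lem:iid}
\begin{enumerate}[(i)]
\item We have $\P(\dmin\le s)\le CN^2s^d$. For $k\ge2$ and $h\le N^{-1/d}$, the probability that no cube of the grid of mesh $h$ contains at least $k$ points is at most $\exp(-c_kN^kh^{d(k-1)})$, with $c_k=c_k(\sigma)>0$. In particular, $N^{2/d}\dmin$ and its inverse are $O_\P(1)$.
\item There is $M=M(d,\alpha)$ such that, with probability at least $1-CN^{-4}$, every cluster has at most $M$ elements.
\item We have $\W_1(\sigma_N,\sigma)\ge cN^{-1/d}$. Both $N^{1/d}\W_\infty(\sigma_N,\sigma)$ and $N^{1/2}\W_1(\sigma_N,\sigma)$ tend to infinity in probability.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim is a union bound. Some fixed ball carries half of the mass, so at least $ch^{-d}$ cubes have mass between $ch^d$ and $Ch^d$. Each of them contains at least $k$ points with probability at least $c_k(Nh^d)^k$. Multinomial counts $N_Q$ satisfy $\P(\forall Q:N_Q<k)\le\prod_Q\P(N_Q<k)$ by \cite{Mal}, and the second claim follows.

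(ii) The expected number of trees with $M+1$ vertices in the graph is at most $C_MN(N\ell_1^d)^M=C_MN^{1-dM\eps/2}$.

(iii) The balls $B_{cN^{-1/d}}(x_i)$ carry at most half of the mass of $\sigma$, which gives the first claim. If a cube of side $N^{-1/d}$ contains $k$ points, then $k/N\le\|\sigma\|_\infty(N^{-1/d}+2\W_\infty)^d$. By (i) this happens w.h.p.\ for every fixed $k$.

It remains to treat $N^{1/2}\W_1$ for $d=2$; for the uniform density see \cite{AKT}. Let $H_\delta$ be a radial mollification of $z\mapsto z_1/|z|^2$ at scale $\delta$. The measure $\sigma_N-\sigma$ is the divergence of a vector measure of mass at most $\W_1(\sigma_N,\sigma)$. The weak $(1,1)$ bound for second-order Riesz transforms therefore gives, for all $\delta,\Lambda>0$,
\[
\big|\{N^{1/2}|H_\delta*(\sigma_N-\sigma)|>\Lambda\}\big|\le C\Lambda^{-1}N^{1/2}\W_1(\sigma_N,\sigma).
\]
Let $S$ be a set of Lebesgue points of $\sigma$ on which $\sigma>0$, with $0<|S|<\infty$. For $z\in S$, the variable $N^{1/2}H_\delta*(\sigma_N-\sigma)(z)$ converges in law to a centred Gaussian whose variance diverges as $\delta\to0$. So the expected measure of the part of $S$ where its modulus is at most $\Lambda$ tends to $0$ as $N\to\infty$ and then $\delta\to0$. Hence $CN^{1/2}\W_1\ge\Lambda|S|/2$ w.h.p., for every $\Lambda$.
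\end{proof}

The flow of $u$ is $e^{Lt}$-Lipschitz, so $\W_p(\rho_N(t),\rho(t))\le e^{Lt}\W_p(\rho_N^0,\rho^0)+\Delta_p$. By (iii), \eqref{W} follows if $\Delta_p=O_\P(N^{-1/2}+a_N)$ with $a_N\ll N^{-1/d}$, or if $p=\infty$ and $\Delta_\infty=O_\P(N^{-1/d})$. \emph{Thus in all three theorems \eqref{W} is a consequence of the stated bound on $\Delta_p$.}

\begin{lem}\label{lem:fluct}
It holds that $\E\|K^\ell*\sigma_N-K*\sigma\|_\infty\le C(N^{-1/2}+N^{-1+\alpha/d+d\eps})$.
\end{lem}

\begin{proof}
We have $\|(K-K^\ell)*\sigma\|_\infty\le C\ell^{d-\alpha}\le CN^{-1+\alpha/d}$. Write $K^\ell=\sum_sK_s$, where $s\in\{\ell,2\ell,4\ell,\dots\}$ and $|K_s|+s|\nabla K_s|\le Cs^{-\alpha}\1_{B_{4s}(0)}$. Let $F_s=K_s*(\sigma_N-\sigma)$ and $\mu(z)=\sigma(B_{4s}(z))$, so that $\mu\le C\min\{1,s\}^d$ and $\int\mu\le Cs^d$. Fix $q>\max\{d,1/\eps\}$ with $d/2-d/q\ne\alpha$. The inequalities of Morrey and Rosenthal give
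\[
\E\|F_s\|_\infty^q\le Cs^{-d}\int\E\big(|F_s|^q+s^q|\nabla F_s|^q\big)\le Cs^{-d-\alpha q}\int\big(N^{-q/2}\mu^{q/2}+N^{1-q}\mu\big).
\]
Hence $\E\|F_s\|_\infty\le Cs^{-\alpha}(N^{-1/2}\min\{1,s\}^{d/2-d/q}+N^{-1+1/q})$. Since $\ell\le N^{-1/d}$, the sum over $s$ is at most $C(N^{-1/2}+N^{-1+1/q}\ell^{-\alpha})$.
\end{proof}

\begin{lem}\label{lem:near}
Let $\alpha<d/2$ and $n_i(x)=\frac1N\sum_{j\ne i}d_{ij}^{-\alpha}\1_{\{d_{ij}\le\ell_1\}}$. Then for all $p\in[1,\infty]$
\[
\E|n(x)|_p\le C(N^{-1/2}+N^{2\alpha/d-1-1/p}).
\]
\end{lem}

\begin{proof}
Define $q$ by $1/q=(2\alpha/d-1/2)_+$; then $\alpha q>d$. Since $|n|_p\le\max\{1,N^{1/q-1/p}\}|n|_q$, it suffices to show $\E|n|_q\le CN^{-1/2}$. Let $s_0=N^{-2/d}$, so that $N^{-1-1/q}s_0^{-\alpha}\le N^{-1/2}$.

The pairs with $d_{ij}\le s_0$ contribute at most $N^{-1-1/q}\sum_{i\ne j}d_{ij}^{-\alpha}\1_{\{d_{ij}\le s_0\}}$. On the event of Lemma~\ref{lem:iid}(ii), the other pairs contribute at most $MN^{-1-1/q}(\sum_{i\ne j}d_{ij}^{-\alpha q}\1_{\{d_{ij}>s_0\}})^{1/q}$, with a maximum if $q=\infty$. As $N^2s_0^d=1$, both expressions have expectation at most $CN^{-1-1/q}s_0^{-\alpha}$, the second by Jensen's inequality. Off that event the other pairs contribute at most $s_0^{-\alpha}\le N$, which is negligible.
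\end{proof}

\subsection{Control on the far field}

We compare the particles with the $Y_i$ through the truncated kernel, in the spirit of \cite{LP}. Let
\[
F(t)=\|K^\ell*\bar\rho_N(t)-u(t)\|_\infty,\qquad\cF=\int_0^TF(t)\dd t .
\]
Lemma~\ref{lem:fluct} bounds $\E\cF$. In particular, $\cF/\lambda\to0$ in probability. Given any continuous path $X$ with $X(0)=X^0$, we define the far field and the displacement not caused by it,
\[
b(t,\cdot)=K^\ell*\rho_N(t),\qquad E_i(t)=X_i(t)-X_i^0-\int_0^tb(s,X_i(s))\dd s .
\]

\begin{lem}\label{lem:far}
W.h.p.\ the following holds for every such path and every $t_*\le T$ with $|X-Y|_\infty\le\lambda$ on $[0,t_*]$. For all $t\le t_*$, $z\in\R^d$ and $s\ge\lambda$,
\begin{equation}\label{sums}
\rho_N(t)(B_s(z))\le Cs^d,\qquad\frac1N\sum_j(\ell+|z-X_j(t)|)^{-\alpha-1}\le C,\qquad\|\nabla b(t)\|_\infty\le C.
\end{equation}
Moreover, $\|b(t)-u(t)\|_\infty\le C\lambda+F(t)$, and for all $p\in[1,\infty]$
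\begin{equation}\label{stab}
\sup_{[0,t_*]}|X-Y|_p\le C_T\Big(\sup_{[0,t_*]}|E|_p+\cF\Big).
\end{equation}
\end{lem}

\begin{proof}
Consider the grid of mesh $N^{-1/d+\eps/2}$. If $k\ge2eN\rho^0(Q)+N^{\eps/2}$ is an integer, the cube $Q$ contains at least $k$ initial points with probability at most $(eN\rho^0(Q)/k)^k\le eN\rho^0(Q)2^{1-k}$. Summing over $Q$, we find that w.h.p.
\[
\rho_N^0(Q)\le2e\rho^0(Q)+N^{-\eps/2}|Q|\qquad\text{for all }Q.
\]
If $X_j(t)\in B_s(z)$, the flow of $u$ maps the cube containing $X_j^0$ into $B_{3s}(z)$. The union of these cubes has $\rho^0$-mass at most $\rho(t)(B_{3s}(z))$ and volume at most $e^{dLT}|B_{3s}|$. This proves the first bound in \eqref{sums}. The second follows by dyadic summation, using $\alpha+1<d$ and $\lambda^d\ell^{-\alpha-1}\le1$. Both also apply to the path $Y$.

The bounds on $\nabla b$ and $b-u$ now follow from
\[
|K^\ell(x)-K^\ell(y)|\le C|x-y|\big((\ell+|x|)^{-\alpha-1}+(\ell+|y|)^{-\alpha-1}\big).
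\]
This inequality also gives $|b(X_i)-u(Y_i)|\le F+\sum_ja_{ij}(|X_i-Y_i|+|X_j-Y_j|)$ with a symmetric nonnegative matrix $(a_{ij})$ whose row sums are at most $C$. By Schur's test, $|(b(X_i)-u(Y_i))_i|_p\le F+C|X-Y|_p$. Gronwall's inequality yields \eqref{stab}.
\end{proof}

Let $[0,T^*)$ be the maximal interval on which \eqref{micro} has a collision-free solution. If $\dv K=0$, the flow is injective, locally bi-Lipschitz and volume preserving on its open domain. The next argument is familiar from point vortices \cite{MP}.

\begin{lem}\label{lem:nocoll}
Let $\dv K=0$. Almost surely, if $T^*<\infty$ then $X$ is unbounded on $[0,T^*)$.
\end{lem}

\begin{proof}
Let $S$ be the set of initial data with $T^*\le k$ and $|X|_\infty\le k$ on $[0,T^*)$. Then
\[
\int_S\int_0^{T^*}\dmin(t)^{-\alpha-1}\dd t\dd X^0\le k\int_{\{|x|_\infty\le k\}}\dmin(x)^{-\alpha-1}\dd x<\infty .
\]
Since $|\ddt\log d_{ij}|\le C\dmin^{-\alpha-1}$, the distances stay bounded below for almost every datum in $S$. This contradicts the maximality of $T^*$, so $S$ is a null set.
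\end{proof}

\section{Proof of the result for odd kernels}\label{sec:odd}

\subsection{Control on the motion inside a cluster}

Odd forces do not move the centre of mass of a group of particles, but the groups may split and recombine arbitrarily fast. We therefore construct a smooth map $x\mapsto x-\Xi(x)$ that replaces each particle by a local centre of mass. The construction is a variant of Graf's vector field from $N$-body scattering theory \cite{Gra,Der}. The exchange step in the proof is Hartigan's criterion for $k$-means clustering \cite{Har}.

\begin{lem}\label{lem:graf}
For every $m\ge1$ there are $c_m,C_m>0$ such that for every $r>0$ there is a smooth map $\Xi:(\R^d)^m\to(\R^d)^m$ with the following properties.
\begin{enumerate}[(i)]
\item $|\Xi|\le C_mr$ and $|D\Xi|\le C_m$.
\item $D\Xi(x)\zeta=\zeta$ if, for some $i\ne j$, we have $|x_i-x_j|<c_mr$, $\zeta_i=-\zeta_j$, and $\zeta_k=0$ for $k\ne i,j$.
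\item $D\Xi(x)\zeta=0$ if $\zeta_i=\zeta_j$ for all $i,j$ with $|x_i-x_j|\le C_mr$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling we may take $r=1$. For a partition $\pi$ of $\{1,\dots,m\}$ into $\#\pi$ blocks, let $P_\pi$ be the orthogonal projection that replaces each $x_i$ by the mean over its block. Define
\[
w(x)=\tfrac12\min_\pi\big(|x-P_\pi x|^2+\#\pi\big).
\]
Let $\pi$ be a minimiser at $x$. Comparison with the partition into singletons gives $|x-P_\pi x|\le\sqrt m$. So two points of the same block are at distance at most $2\sqrt m$.

Next, let $i\in A$ and $j\in B$ for different blocks $A,B$ with means $\bar x_A,\bar x_B$. Merging these blocks lowers $\#\pi$ by one and raises the quadratic term by $\frac{|A||B|}{|A|+|B|}|\bar x_A-\bar x_B|^2$. Hence $|\bar x_A-\bar x_B|\ge m^{-1/2}$. If $|A|\ge2$, moving $i$ from $A$ to $B$ keeps $\#\pi$ and changes the quadratic term by
\[
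\frac{|B|}{|B|+1}|x_i-\bar x_B|^2-\frac{|A|}{|A|-1}|x_i-\bar x_A|^2\ge0 .
\]
Thus $|x_i-\bar x_A|\le\theta|x_i-\bar x_B|$ with $\theta=(\frac m{m+1})^{1/2}<1$, and this is trivial if $|A|=1$. The $2$-Lipschitz function $f(z)=|z-\bar x_B|-|z-\bar x_A|$ therefore satisfies $f(x_i)\ge\frac{1-\theta}2|\bar x_A-\bar x_B|$. By symmetry, $-f(x_j)$ obeys the same bound. We conclude that
\[
|x_i-x_j|\ge\tfrac{1-\theta}2m^{-1/2}=:2c_m .
\]

The function $w$ is locally Lipschitz, and $\nabla w(x)=x-P_\pi x$ wherever it is differentiable. Let $\Xi$ be the convolution of $\nabla w$ with an even mollifier supported in the ball of radius $c_m/2$. Then (i) holds and $D\Xi$ is symmetric.

In (ii), the indices $i,j$ lie in one block of every minimiser at every $y$ with $|y-x|\le c_m/2$, so $\zeta\cdot\nabla w(y)=\zeta\cdot y$. Thus $\zeta\cdot\Xi(x)=\zeta\cdot x$ on the open set $\{|x_i-x_j|<c_m\}$, and we differentiate. For (iii) take $C_m\ge2\sqrt m+2$. If $|y-x|\le1$, then $\zeta$ is constant on the blocks of every minimiser at $y$, so $\zeta\cdot\nabla w(y)=0$. Hence $\zeta\cdot\Xi$ vanishes near $x$.
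\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
We form the clusters of the initial configuration and work on the events of Lemmas~\ref{lem:iid}(ii) and~\ref{lem:far}.

\step1{Setup of the bootstrap.} Let $[0,t_*]\subset[0,T]$ be an interval on which the solution exists and
\begin{equation}\label{boot.odd}
|X-Y|_\infty\le\lambda,\qquad d_{ij}\ge2\ell\quad\text{for $i,j$ in different clusters}.
\end{equation}
Both inequalities are strict at $t=0$.

\step2{Estimate for one cluster.} The kernel $H=K_N-K^\ell$ is odd, satisfies $|H|\le2C_K|x|^{-\alpha}$ and vanishes for $|x|\ge2\ell$. Let $I$ be a cluster with $m\le M$ elements. Then
\[
\dot E_i=\frac1N\sum_{j\in I}H(X_i-X_j)\qquad\text{for }i\in I .
\]
Write $X_I=(X_i)_{i\in I}$, $E_I=(E_i)_{i\in I}$ and $\beta=(b(X_i))_{i\in I}$. Since $\dot X_I=\dot E_I+\beta$,
\[
\ddt\big(E_I-\Xi(X_I)\big)=(\Id-D\Xi(X_I))\dot E_I-D\Xi(X_I)\beta .
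\]
The vector $\dot E_I$ is a sum over pairs $\{i,j\}$ of vectors with two opposite components. By Lemma~\ref{lem:graf}(ii), only pairs with $d_{ij}\ge c_mr$ contribute to the first term, which is therefore at most $CN^{-1}r^{-\alpha}=Cr$. By \eqref{sums}, $\beta$ differs by at most $Cr$ from a vector that is constant on the components of the graph $\{d_{ij}\le C_mr\}$. By (iii), the second term is also at most $Cr$. With (i) we obtain $|E(t)|_\infty\le C(1+t)r$.

\step3{Conclusion.} By \eqref{stab}, $|X-Y|_\infty\le C_T(r+\cF)$, which w.h.p.\ is at most $\lambda/2$. The points $Z_i=X_i-E_i$ solve $\dot Z_i=b(X_i)$, so
\[
\ddt|Z_i-Z_j|\ge-C|Z_i-Z_j|-C_Tr .
\]
This gives \eqref{dist.odd}, and in particular $d_{ij}\ge3\ell$ for different clusters. By continuity, \eqref{boot.odd} holds as long as the solution exists in $[0,T]$.

If $\alpha\ge\frac d2-1$, then $r\le N^{2\alpha/d-1}$, and \eqref{rate.odd} follows from Lemma~\ref{lem:fluct}. If $\alpha<\frac d2-1$, then $r\ll N^{-2/d}$, so \eqref{dist.odd} yields $\dmin(t)\ge c\,\dmin(0)$ w.h.p. Then $|\dot E|_\infty\le C_TN^{-1}\dmin(0)^{-\alpha}=O_\P(N^{2\alpha/d-1})$, and we apply \eqref{stab} again. All events and bounds used depend only on the initial positions. Finally, $X$ stays bounded, so the last assertion follows from Lemma~\ref{lem:nocoll}.
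\end{proof}

\begin{rem}\label{rem:riesz}
Let $K(x)=x/|x|^{\alpha+1}$ with $\alpha>\frac d2-1$. The expected number of initial pairs at distance at most $N^{-2/d}\log N$ with a third particle within $\ell_1$ tends to $0$. So w.h.p.\ the closest initial pair is a cluster by itself. It then satisfies $\dot d_{ij}\ge2N^{-1}d_{ij}^{-\alpha}-Cd_{ij}$, whence $d_{ij}(T)\ge cr$ for a solution on $[0,T]$. Since $|Y_i-Y_j|=O_\P(N^{-2/d})$ and $N^{-2/d}\ll r$, we get $\Delta_\infty\ge cr$ w.h.p.
\end{rem}

\section{Proof of the results for general kernels}\label{sec:gen}

In this section $\dv K=0$.

\subsection{Control on the joint law}

Assume $\sqrt{\rho^0}\in H^1$, and allow any $\alpha<d-1$ for the moment. The function $\sqrt\rho$ is transported by the volume-preserving flow of $u$. Hence $\|\nabla\sqrt{\rho(t)}\|_2\le C_T$ and $\partial_t\sqrt\rho=-u\cdot\nabla\sqrt\rho$. Let $a=\1_{\{\rho>0\}}\nabla\rho/\rho$, so that $\int|a|^2\rho\le C_T$. Define
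\[
f_t=\rho(t)^{\otimes N},\qquad\xi_i(t,x)=\frac1N\sum_{j\ne i}K(x_i-x_j)-u(t,x_i),\qquad U(t,x)=\sum_ia(t,x_i)\cdot\xi_i(t,x).
\]
We have $\sqrt f\in H^1((0,T)\times\R^{dN})$, and $(t,X^0)\mapsto(t,X(t))$ is locally bi-Lipschitz on $\{t<T^*\}$. By the Sobolev chain rule, $\psi(t)=\sqrt{f_t}(X(t))$ has a version that is almost surely locally absolutely continuous and solves $\dot\psi=\frac12U(t,X(t))\psi$. By continuity in time with values in $L^2_{\rm loc}$, this version agrees almost surely with $\sqrt{f_t}(X(t))$ for each fixed $t$. For $A>0$ put
\[
G(t)=2\log\frac{\psi(0)}{\psi(t)},\qquad\tau_A=\min\big\{T,\,T^*,\,\inf\{t:G(t)\ge A\}\big\}.
\]
Then $G(0)=0$ and $\dot G=-U(t,X(t))$ on $[0,\tau_A)$. Since $e^{-G(t)}f_0(X^0)=f_t(X(t))$, a change of variables gives, for $\phi\ge0$,
\begin{equation}\label{dom}
e^{-A}\,\E\big[\phi(X(t))\1_{\{t<\tau_A\}}\big]\le\E\big[e^{-G(t)}\phi(X(t))\1_{\{t<\tau_A\}}\big]\le\int\phi f_t .
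\end{equation}
In particular $\E\int_0^{\tau_A}|\dot X|_1\dd t<\infty$. So $X$ is bounded on $[0,\tau_A)$, and $\tau_A<T^*$ almost surely by Lemma~\ref{lem:nocoll}. Hence $G(\tau_A)=A$ on $\{\tau_A<T\}$, and for $t\le T$
\begin{equation}\label{exit}
A\,\P(\tau_A<t)\le y(t):=\E\int_0^{\min\{t,\tau_A\}}|U(s,X(s))|\dd s .
\end{equation}

The next lemma is a stopped, pathwise form of the relative entropy method of Jabin and Wang \cite{JW}. The function $V$ in its proof and its two cancellations also underlie \cite{BDJ}.

\begin{lem}\label{lem:dom}
If $\alpha<d/2$, then $\limsup_{N\to\infty}\P(\tau_A<T)\le C_T/A$ for every $A>0$.
\end{lem}

\begin{proof}
Fix $t$ and let $V(z,z')=a(z)\cdot(K(z-z')-u(z))$. Since $|K|^2*\rho$ is bounded, $\|V\|_{L^2(\rho\otimes\rho)}\le\Gamma$ for some $\Gamma\ge1$ independent of $t\le T$. The $\rho$-mean of $V$ in $z'$ vanishes by the definition of $u$. The $\rho$-mean in $z$ vanishes because $a\rho=\nabla\rho$ and $K,u$ are divergence free. We have
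\begin{equation}\label{Ustat}
U=\frac1N\sum_{i\ne j}V(x_i,x_j)-\frac1N\sum_i(a\cdot u)(x_i).
\end{equation}
In $L^2(f_t)$, the first term has norm at most $\sqrt2\,\Gamma$ by orthogonality. The second is a centred average and is $O(N^{-1/2})$.

We apply the limit theorem for degenerate $U$-statistics with square-integrable kernel \cite[Section~5.5.2]{Srf} to the symmetrisation of $V$. It states that under $f_t$ the first term converges in law to $U_\infty=\sum_k\nu_k(Z_k^2-1)$, with independent standard Gaussians $Z_k$ and $\sum_k\nu_k^2\le\Gamma^2$. For $|s|\le1/(4\Gamma)$,
\[
\E e^{sU_\infty}=\prod_ke^{-s\nu_k}(1-2s\nu_k)^{-1/2}\le e^{2s^2\Gamma^2}.
\]
With $\kappa=8\Gamma$ this gives $\E|U_\infty|e^{|U_\infty|/\kappa}\le3\kappa$. Set
\[
q_N(t)=\int|U|\min\{e^A,e^{|U|/\kappa}\}f_t .
\]
Then $q_N(t)\le C_Te^A$. The $L^2$ bound gives uniform integrability, so $\limsup_Nq_N(t)\le3\kappa$. This last bound does not depend on $A$.

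We split $y'(t)=\E[|U|\1_{\{t<\tau_A\}}]$ according to whether $|U|\le\kappa G(t)$. Where this holds, the contribution is at most $\kappa y(t)$, because $G(t)\le\int_0^t|U|$. Where it fails, $e^{G(t)}\le\min\{e^A,e^{|U|/\kappa}\}$, and the contribution is at most $q_N(t)$ by \eqref{dom}. Hence $y'\le\kappa y+q_N$. Gronwall's inequality and Fatou's lemma give $\limsup_Ny(T)\le3\kappa Te^{\kappa T}$. We conclude by \eqref{exit}.
\end{proof}

We also need to control the strain acting on close pairs. For any $\alpha<d-1$ let
\[
S_{ij}=\frac1N\sum_{k\ne i,j}\big(d_{ik}^{-\alpha-1}+d_{jk}^{-\alpha-1}\big).
\]
Under $f_t$ and given $x_i,x_j$, the summands are i.i.d. Their mean is at most a constant $C_0$, and they have a bounded moment of some order $q\in(1,2]$, since $\alpha+1<d$. By the von Bahr--Esseen inequality, the conditional expectation of $(S_{ij}-C_0)_+$ is at most $CN^{1/q-1}$. With $s_1=N^{-2/d}\log N$, \eqref{dom} yields for fixed $A$
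\begin{equation}\label{excess}
J_A:=\int_0^{\tau_A}\sum_{i\ne j}\1_{\{d_{ij}\le s_1\}}(S_{ij}-C_0)_+\dd t,\qquad\E J_A\le C_Te^A(\log N)^dN^{1/q-1}\to0 .
\end{equation}

\subsection{Main proof}

For a triple $I$ of particles, let $s_I$ and $h_I$ be the shortest and the longest side of the triangle they form, and set
\begin{equation}\label{omega}
\omega_I=N^{-1}s_I^{-\alpha}h_I^{-1}.
\end{equation}
This is the quantity that is required to be small in \cite{HS25}. If $I=\{i,j,k\}$, then $\max\{d_{ik},d_{jk}\}\ge h_I/2$. So \eqref{Kdiff} gives $\frac1N|K(X_i-X_k)-K(X_j-X_k)|\le C\omega_Id_{ij}$.

\begin{proof}[Proof of Theorem~\ref{th:gen}]
\step1{Case (a).} We have $\ddt(X_i-Y_i)=u(X_i)-u(Y_i)+\xi_i(t,X)$. Hence on $\{\tau_A=T\}$ the solution exists on $[0,T]$ and $\Delta_p\le e^{LT}\int_0^T|\xi(t,X(t))|_p\dd t$. Moreover,
\[
|\xi_i(t,X)|\le\|K^\ell*\rho_N(t)-u(t)\|_\infty+C_Kn_i(X).
\]
By \eqref{dom} and Lemmas~\ref{lem:fluct} and~\ref{lem:near},
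\[
\E\big[\Delta_p\1_{\{\tau_A=T\}}\big]\le C_Te^A\big(N^{-1/2}+N^{2\alpha/d-1-1/p}\big).
\]
Since $A$ is arbitrary, Lemma~\ref{lem:dom} gives existence w.h.p.\ and \eqref{rate.gen}.

Under \eqref{NA}, \eqref{Kdiff} implies $\ddt\log d_{ij}\ge-CS_{ij}$. On $\{\tau_A=T\}$ we therefore have
\[
\min\{d_{ij}(t),s_1\}\ge e^{-CC_0t-CJ_A}\min\{d_{ij}(0),s_1\}.
\]
W.h.p.\ $\dmin(0)\le s_1$ and $e^{-CJ_A}\ge\frac12$. Letting $N\to\infty$ and then $A\to\infty$ proves the bound on $\dmin(t)$.

\step2{Case (b).} W.h.p.\ $\dmin(0)\ge s_-:=N^{-2/d}/\log N$. Let $\gamma>0$ and $s_+=N^{-(1-\gamma)/(1+\alpha)}$. The expected number of triples with $s_I(0)\ge s_-$ and $\omega_I(0)\ge N^{-\gamma}$ is at most
\[
CN^3\int_{\{s_-\le s\le s_+\}}s^d(N^{\gamma-1}s^{-\alpha})^d\,\frac{\mathrm ds}s .
\]
For $\gamma=0$ and up to logarithms, the two endpoints contribute $N^{1-d+2\alpha}$ and $N^{3-2d/(1+\alpha)}$. Both exponents are negative by \eqref{HSrange}. So for some $\gamma>0$, w.h.p.\ $\max_I\omega_I(0)\le N^{-\gamma}$.

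Consider an interval $[0,t_*]$ on which $|X-Y|_\infty\le\lambda$ and $d_{ij}\ge d_{ij}(0)/\log N$ for all $i\ne j$. There $\omega_I\le1$ for all $I$. Particles within distance $2\ell$ belong to the same initial cluster, so each particle has at most $M$ such neighbours. In $\ddt\log d_{ij}$, the mutual interaction of $i$ and $j$ is nonnegative by \eqref{NA}. The particles farther than $2\ell$ from both contribute at most $C$ in modulus by \eqref{sums}. Each of the at most $2M$ others contributes at most $C$. Thus $d_{ij}(t)\ge e^{-Ct}d_{ij}(0)$.

It follows that $|\dot E_i|\le C_Tn_i(X^0)$, and by \eqref{stab} that $|X-Y|_p\le C_T(|n(X^0)|_p+\cF)$. Lemmas~\ref{lem:fluct} and~\ref{lem:near} bound the right-hand side as in \eqref{rate.gen}. For $p=\infty$ it is w.h.p.\ at most $\lambda/2$, since $2\alpha<d-1$. By continuity we can take $t_*=T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
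Since $\Delta_p\ge N^{-1/p}\Delta_\infty$, it suffices to treat $p=\infty$. Let $s_0=N^{-2/d}$ and $v_N=N^{2\alpha/d-1}$. We claim that $\int|U|f_t\le C_T\max\{1,v_N\}$. For $\alpha<d/2$ this was shown after \eqref{Ustat}.

Let $\alpha>d/2$. The function $V$ arises from $a(z)\cdot K(z-z')$ by centring in both variables. We split $K$ at $|x|=s_0$ and centre the two parts separately. The inner part has $L^1(\rho\otimes\rho)$-norm at most $C_Ts_0^{d-\alpha}$, and the outer part has $L^2(\rho\otimes\rho)$-norm at most $C_Ts_0^{d/2-\alpha}$. By \eqref{Ustat}, $\int|U|f_t\le C_T(Ns_0^{d-\alpha}+s_0^{d/2-\alpha}+1)\le C_Tv_N$, as claimed.

Let $t_N=\delta\min\{1,1/v_N\}$ and $A=1$. By \eqref{dom} and \eqref{exit}, $\P(\tau_1<t_N)\le C_T\delta\le\frac18$ for a small fixed $\delta\le T$. By Lemma~\ref{lem:iid}(i), $\dmin(0)\le C_Ts_0$ with probability at least $\frac78$. Let $i,j$ be the closest initial pair. As $K$ is even, $|\ddt\log d_{ij}|\le CS_{ij}$. By \eqref{excess}, with probability at least $\frac34-o(1)$ we have $\tau_1\ge t_N$ and $d_{ij}\le C_Ts_0<\ell$ on $[0,t_N]$. Since $e\cdot K\ge(d-1-\alpha)|x|^{-\alpha}$, on this event
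\[
e\cdot\xi_i(t,X(t))\ge cv_N-\|K^\ell*\rho_N(t)-u(t)\|_\infty\qquad\text{for }t\le t_N .
\]
By \eqref{dom}, Lemma~\ref{lem:fluct} and $\alpha>d/4$, the integral of the last norm up to $\min\{t_N,\tau_1\}$ has expectation $o(t_Nv_N)$. So with probability at least $\frac12$,
\[
\tfrac c2t_Nv_N\le\Big|\int_0^{t_N}\xi_i(t,X(t))\dd t\Big|\le(1+LT)\Delta_\infty .\qedhere
\]
\end{proof}

\section{Proof of the sedimentation result}\label{sec:sed}

From now on $d=3$, $\alpha=1$ and $K=\Phi g$.

\subsection{Control on the velocities of the spheres}

We use the method of reflections in its formulation by orthogonal projections \cite{Luk,Hof}. The point of the next lemma is that its second estimate contains no term $d_{ij}^{-2}$.

\begin{lem}\label{lem:refl}
There is $c_0>0$ such that, if $R^2\max_i\sum_{k\ne i}d_{ik}^{-2}\le c_0$, the errors $e_i=\dot X_i-\frac1N\sum_{k\ne i}K(X_i-X_k)$ in \eqref{spheres} satisfy
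\[
|e_i|\le\frac{CR}N\sum_{k\ne i}d_{ik}^{-2},\qquad|e_i-e_j|\le\frac{CR}N\sum_{k\ne i,j}\big(d_{ik}^{-2}+d_{jk}^{-2}\big).
\]
\end{lem}

\begin{proof}
We may assume $R>0$ and $\dmin\ge4R$. Write $\langle\cdot\rangle_k$ for the mean over $\partial B_k$, and let $w_k(x)=\frac1N\langle K(x-\cdot)\rangle_k$. Then $(w_k,\varphi)=\frac1Ng\cdot\langle\varphi\rangle_k$ for $\varphi\in\cH$, and $w_k=g/(6\pi NR)$ in $B_k$ by Stokes' law. So $v$ is the orthogonal projection of $\sum_kw_k$ onto $\bigcap_k\cH_k$.

\step1{One sphere.} Let $Q_k$ be the orthogonal projection onto $\cH_k^\perp$. For $f\in\cH$, the restriction of $f$ to $B_k$ minus its mean has a divergence-free extension $\tilde f$ with $\|\tilde f\|\le C\|\nabla f\|_{L^2(B_k)}$. The constant is independent of $R$ by scaling. Since $f-\tilde f\in\cH_k$,
\begin{equation}\label{Q}
\|Q_kf\|\le CR^{3/2}\|\nabla f\|_{L^\infty(B_k)} .
\end{equation}
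Let $\phi\in\cH_k^\perp$. Testing with $w_k$, for arbitrary $g$, gives $\langle\phi\rangle_k=0$. For a test field $\zeta$ we have $\int\phi\cdot\zeta=(\phi,Q_k(\Phi*\zeta))$. By \eqref{Q} and duality,
\begin{equation}\label{decay}
|\nabla^m\phi(x)|\le CR^{3/2}\|\phi\|\,|x-X_k|^{-2-m}\qquad\text{for }|x-X_k|>2R,\ m=0,1 .
\end{equation}

\step2{All spheres.} Consider the system $\phi_k=-Q_k\sum_{l\ne k}(w_l+\phi_l)$ for $\phi_k\in\cH_k^\perp$. By \eqref{Q} and \eqref{decay},
\[
\Big\|Q_k\sum_{l\ne k}w_l\Big\|\le\frac{Cc_0}{NR^{1/2}},\qquad\Big\|Q_k\sum_{l\ne k}\phi_l\Big\|\le CR^3\sum_{l\ne k}d_{kl}^{-3}\|\phi_l\|\le Cc_0\max_l\|\phi_l\| .
\]
For small $c_0$, the contraction principle gives a solution with $R^{3/2}\|\phi_k\|\le CR/N$. Put $v_k=w_k+\phi_k$. The sum $\sum_kv_k$ lies in every $\cH_k$, and $\sum_k\phi_k$ is orthogonal to $\bigcap_k\cH_k$. Hence $v=\sum_kv_k$. By \eqref{decay},
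\begin{equation}\label{vk}
\Big|v_k-\frac1NK(X_i-X_k)\Big|+R|\nabla v_k|\le\frac{CR}{Nd_{ik}^2}\qquad\text{on }\overline{B_i},\ i\ne k .
\end{equation}
Since $v(X_i)=\langle v\rangle_i$ and $\langle v_i\rangle_i=g/(6\pi NR)$, the first estimate follows.

\step3{A pair of spheres.} Let $P$ be the orthogonal projection onto $\cH_i\cap\cH_j$, and let $f=\sum_{k\ne i,j}v_k$. As $P\phi_i=P\phi_j=0$, we have $v=Pv=P(w_i+w_j)+Pf$. The isometry $\varphi\mapsto\varphi(X_i+X_j-\cdot)$ of $\cH$ exchanges $\cH_i$ with $\cH_j$ and $w_i$ with $w_j$. It thus fixes $P(w_i+w_j)$, which consequently has the same mean on both spheres.

As in Step 2, $Pf=f+\psi_i+\psi_j$ with $\psi_i=-Q_i(f+\psi_j)$ and $\psi_j=-Q_j(f+\psi_i)$, and $\|\psi_i\|+\|\psi_j\|\le CR^{3/2}\|\nabla f\|_{L^\infty(B_i\cup B_j)}$. By Step 1,
\[
\big|v(X_i)-v(X_j)-\langle f\rangle_i+\langle f\rangle_j\big|\le CR\|\nabla f\|_{L^\infty(B_i\cup B_j)} .
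\]
The second estimate follows from \eqref{vk} and $K(X_i-X_j)=K(X_j-X_i)$.
\end{proof}

\subsection{Main proof}

In the critical case the quantities $\omega_I=(Ns_Ih_I)^{-1}$ from \eqref{omega} are no longer small. We show that they stay below $(\log N)^{2/3}$, which suffices because $\exp(C(\log N)^{2/3})$ grows more slowly than any power of $N$.

\begin{proof}[Proof of Theorem~\ref{th:sed}]
The estimates below use the radius only through Lemma~\ref{lem:refl}, whose statement remains true when $R$ is replaced by a larger number. So we may assume $R\ge N^{-2/3}/\log N$. Put $s_N=(RN^{-2/3})^{1/2}$ and $s_N'=(Rs_N)^{1/2}$. Then $R\ll s_N'\ll s_N\ll N^{-2/3}$, and w.h.p.
\begin{equation}\label{dmin0}
s_N\le\dmin(0)\le N^{-2/3+\eps/8}.
\end{equation}
For $s>R$, and for triples with $s_I(0)\ge s_N$, define
\[
\Lambda(s)=\Big(\log\frac{\min\{s,1\}}R\Big)^{2/3},\qquad\Lambda_I=\Lambda(s_I(0)).
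\]
Then $\Lambda(s_N)\le\Lambda_I\le(\log N)^{2/3}$ and $\Lambda(s_N)\to\infty$.

\step1{A three-body problem.} Since $|\nabla^2K|\le C|x|^{-3}$, the gradient $\nabla u$ is $\frac12$-H\"older continuous in space, uniformly in time. For a triple $I$ with $s_I(0)\ge s_N$ let $A_I(t)=\nabla u(t,Y_{\min I}(t))$. Consider the triangle whose sides solve
\begin{equation}\label{three}
\dot{\tilde z}_{ij}=A_I\tilde z_{ij}+\frac1N\big(K(\tilde z_{ik})-K(\tilde z_{jk})\big),\qquad\tilde z_{ij}(0)=X_i^0-X_j^0,\qquad\{i,j,k\}=I .
\end{equation}
Two sides determine the third. Conditionally on $X^0_{\min I}$, this is therefore a divergence-free ODE in $\R^6$ whose initial datum has density at most $\|\rho^0\|_\infty^2$. We claim that w.h.p., for all such $I$, the solution exists on $[0,T]$ and
\begin{equation}\label{three.bound}
\tilde\omega_I<\Lambda_I/2\qquad\text{on }[0,T].
\end{equation}

By \eqref{Kdiff}, the logarithms of the side lengths and of $\tilde\omega_I$ change at rate at most $C(1+\tilde\omega_I)$. Stop the solution at time $T$ or when \eqref{three.bound} first fails. Until then the side lengths change by a factor at most $e^{C_T\Lambda_I}$, so the solution exists. As $\Lambda_I^{3/2}\gg\Lambda_I$, it satisfies $\tilde s_I\ge s_N'$ and $\frac12\le\Lambda(\tilde s_I)/\Lambda_I\le2$.

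Let $\cB\subset\R^6$ be the set of triangles with $s\ge s_N'$ and $\omega\ge\Lambda(s)/8$. If \eqref{three.bound} fails, then either the triangle starts in $\cB$, or it spends a time at least $c/\Lambda_I$ in $\cB$ while $\tilde\omega_I$ rises from $\Lambda_I/4$ to $\Lambda_I/2$. In the second case the time integral of $\Lambda(s)\1_\cB$ along the solution is at least $c$. By Markov's inequality and conservation of volume, the probability of failure is at most
\[
C_T\int_\cB\Lambda(s)\le C_T\int_{s_N'}^1\frac{s^2\Lambda(s)}{(Ns\Lambda(s))^3}\dd s=\frac{C_T}{N^3}\int_{s_N'}^1\frac{\mathrm ds}{s(\log(s/R))^{4/3}}\le\frac{C_T}{N^3(\log(s_N'/R))^{1/3}} .
\]
This is $o(N^{-3})$, and the claim follows by a union bound.

\step2{Setup of the bootstrap.} Call a pair \emph{tight} if $d_{ij}(0)\le N^{-2/3+\eps/4}$, and a triple \emph{tight} if $\omega_I(0)\ge N^{-\eps/4}$. The expected number of tight pairs, and of tight triples with $s_I(0)\ge s_N$, is at most $CN^{3\eps/4}\log N$. Since $N\ell_1^3=N^{-3\eps/2}$, w.h.p.\ each of them is initially farther than $\ell_1$ from all other particles. We assume this, together with \eqref{dmin0}, \eqref{three.bound}, $\cF\le\lambda$, and the events of Lemmas~\ref{lem:iid}(ii) and~\ref{lem:far}.

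Let $D=N^{\eps/10}$. Let $[0,t_*]\subset[0,T]$ be an interval on which the solution exists and, for all pairs and triples,
\begin{equation}\label{boot.sed}
|X-Y|_\infty\le\lambda,\qquad d_{ij}\ge\max\{d_{ij}(0)/D,\,s_N'\},\qquad\omega_I\le\Lambda_I .
\end{equation}
These inequalities are strict at $t=0$, and they confine $X$ to a compact set of configurations of disjoint spheres. By continuity we can take $t_*=T$ once we show that they stay strict on $[0,t_*]$.

Note that $\ell_1/D>2\ell$. So each particle has at most $M$ others within distance $2\ell$, and tight pairs and triples stay farther than $2\ell$ from all other particles. By \eqref{sums}, $R^2\sum_{k\ne i}d_{ik}^{-2}\le M(R/s_N')^2+CNR^2\to0$. Hence Lemma~\ref{lem:refl} applies.

\step3{Estimates for distances and trajectories.} For $I=\{i,j,k\}$ we have $s_Id_{jk}\le2d_{ij}d_{ik}$, and thus $Rd_{ik}^{-2}\le2d_{ij}/(d_{ik}d_{jk})$. As $K$ is even, \eqref{Kdiff} and Lemma~\ref{lem:refl} give
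\begin{equation}\label{logd}
\Big|\ddt\log d_{ij}\Big|\le\frac CN\sum_{k\ne i,j}\frac1{d_{ik}d_{jk}}\le C+C\sum_{\substack{k\ne i,j\\ \min\{d_{ik},d_{jk}\}\le2\ell}}\omega_{\{i,j,k\}} .
\end{equation}
The right-hand side is at most $C(\log N)^{2/3}$, and at most $C$ for a tight pair. All other pairs satisfy $d_{ij}(t)\ge N^{-2/3+\eps/4}/D\ge\dmin(0)$. This proves \eqref{dist.sed} on $[0,t_*]$, so the second inequality in \eqref{boot.sed} is strict.

Next, Lemma~\ref{lem:refl} and \eqref{sums} give $|\dot E_i|\le\frac CN\sum_{j\ne i}d_{ij}^{-1}\1_{\{d_{ij}\le2\ell\}}+CR$. This sum has at most $M$ terms. Therefore
\[
|\dot E|_6\le C_TN^{-7/6}\Sigma^{1/6}+CR,\qquad\Sigma=\sum_{i\ne j}d_{ij}(0)^{-6}+D^6\sum_{\{i,j\}\text{ not tight}}d_{ij}(0)^{-6}.
\]
We have $\E\sum_{i\ne j}d_{ij}(0)^{-6}\1_{\{d_{ij}(0)>s\}}\le CN^2s^{-3}$. Together with Lemma~\ref{lem:iid}(i) and $D^6\le N^{3\eps/4}$, this shows $\Sigma=O_\P(N^4)$. By \eqref{stab} and Lemma~\ref{lem:fluct},
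\[
\sup_{[0,t_*]}|X-Y|_6\le C_T\big(N^{-7/6}\Sigma^{1/6}+R+\cF\big)=O_\P(N^{-1/2}).
\]
Since $|x|_p\le\max\{1,N^{1/6-1/p}\}|x|_6$, this gives the asserted rate for every $p$. In particular, w.h.p.\ $|X-Y|_\infty\le\lambda/2$.

\step4{Estimate for the strain.} Let $u^\ell=K^\ell*\rho$. Then $\|u-u^\ell\|_{W^{1,\infty}}\le C\ell$. By Lemma~\ref{lem:far},
\[
\|b-u^\ell\|_\infty\le C\lambda+F(t),\qquad\|\nabla^2b\|_\infty+\|\nabla^2u^\ell\|_\infty\le C(\lambda^3\ell^{-3}+\log N)\le CN^{6\eps}.
\]
The interpolation inequality $\|\nabla f\|_\infty^2\le C\|f\|_\infty\|\nabla^2f\|_\infty$ and $\cF\le\lambda$ yield
\begin{equation}\label{strain}
\int_0^{t_*}\|\nabla b-\nabla u\|_\infty\dd t\le C_TN^{3\eps}\lambda^{1/2}\le N^{-1/8}.
\end{equation}

\step5{Estimate for the triples.} If $I$ is not tight, then $\omega_I(t)\le D^2N^{-\eps/4}<1<\Lambda_I$. Let $I$ be tight. By \eqref{logd}, its side lengths change by a factor at most $e^{C_T\Lambda_I}\le D$. Hence
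\[
R/s_I(t)\le\exp(C_T\Lambda_I-\Lambda_I^{3/2}),\qquad h_I(t)\le DN^{-1+\eps/4}/s_N\le\lambda .
\]
In particular, the triangle lies within $2\lambda$ of $Y_{\min I}$, so $|\nabla u-A_I|\le C\lambda^{1/2}$ on it.

The particles outside $I$ act on $I$ through the field $b-\frac1N\sum_{k\in I}K^\ell(\cdot-X_k)$, whose gradient differs from $\nabla b$ by at most $CN^{-1}\ell^{-2}$. By Lemma~\ref{lem:refl} and \eqref{sums}, $|e_i-e_j|\le C\Lambda_I(R/s_I)d_{ij}$ for $i,j\in I$. Thus the sides $z_{ij}=X_i-X_j$ solve \eqref{three} up to an error of size at most $\theta(t)|z_{ij}|$. By \eqref{strain} and $\Lambda_I^{3/2}\le\log N$,
\[
\int_0^{t_*}\theta\dd t\le C_TN^{-1/8}+\exp(C_T\Lambda_I-\Lambda_I^{3/2})\le C_T\exp(-\Lambda_I^{3/2}/8).
\]

Let $\eta=\max_{i\ne j}|z_{ij}-\tilde z_{ij}|/|\tilde z_{ij}|$, so that $\eta(0)=0$. While $\eta\le\frac12$, every triangle on the segment from $\tilde z$ to $z$ has sides comparable to those of $\tilde z$. Let $x,y$ be its sides with indices $ik$ and $jk$, ordered so that $|x|\le|y|$, and let $x',y'$ be their derivatives along the segment. Then $|x'|\le2\eta|x|$ and $|x'-y'|\le2\eta|x-y|$. Applying \eqref{Kdiff} to $\nabla K$, with exponent $2$, gives
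\[
|\nabla K(x)x'-\nabla K(y)y'|\le|\nabla K(x)-\nabla K(y)||x'|+|\nabla K(y)||x'-y'|\le C\eta\frac{|x-y|}{|x||y|}.
\]
So the interaction terms in \eqref{three}, evaluated at $z$ and at $\tilde z$, differ by at most $C\eta\,\tilde\omega_I|\tilde z_{ij}|$. With \eqref{three.bound} we get $\dot\eta\le C\Lambda_I\eta+C\theta$, and therefore
\[
\eta\le C_T\exp\big(C_T\Lambda_I-\Lambda_I^{3/2}/8\big)\le\tfrac1{10}
\]
for large $N$, uniformly in $I$. Hence $\omega_I\le(\frac{10}9)^2\tilde\omega_I<\Lambda_I$. All inequalities in \eqref{boot.sed} are strict, which completes the proof.
\end{proof}

\end{document}
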